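\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\FE}{FE}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\MCF}{MCF}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\bmat}[4]{\begin{bmatrix} #1&#2\\#3&#4\end{bmatrix}}
\newcommand{\textbmat}[4]{\left[\begin{smallmatrix} #1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title[Period functions and Farey sums]{Period functions for Maass cusp forms
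for $\Gamma_0(p)$:\\ a proof by Farey sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short real-variable proof of Pohl's isomorphism between Maass cusp
forms of prime level and period functions. The cusp form is recovered from its
period function as an explicit limit of sums over Farey arcs.
\end{abstract}

\maketitle

\section{Introduction}

A Maass cusp form for a lattice acting on the upper half plane $\h$ is an
invariant Laplace eigenfunction with rapid decay at the cusps. Lewis and Zagier
\cite{Lewis,LZ} showed that for the modular group these forms are encoded by
solutions of a three-term functional equation, their period functions. For the
groups
\[
 \Gamma_p=\left\{\bmat abcd\in\PSL(2,\Z)\ \middle|\ c\equiv0\bmod p\right\},
 \qquad p\text{ prime},
\]
Pohl \cite{Pohl} derived a finite-term transfer operator $\mathcal L_s$ from
the geodesic flow. She defined period functions as its $1$-eigenfunctions with
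certain analyticity and gluing properties, and proved the first assertion of
the following theorem. We give a direct proof of both assertions.

\begin{thmnn}
Let $0<\Rea s<1$. The space of Maass cusp forms for $\Gamma_p$ with eigenvalue
$s(1-s)$ is linearly isomorphic to the space of period functions with parameter
$s$. Moreover, every $1$-eigenfunction of $\mathcal L_s$ which is $C^1$ up to
the boundary is a period function.
\end{thmnn}

The definitions and the precise statement, Theorem~\ref{coarse}, are in
Section~\ref{sec_def}. There we also observe that, after the substitution
$t\mapsto pt$, a $1$-eigenfunction is the same as an additive, equivariant
family of functions indexed by the Farey arcs of $P^1(\R)$.

Section~\ref{sec_proof} contains the proof, which works for every subgroup of
finite index in $\PSL(2,\Z)$. The difficult direction is the construction of a
cusp form from such a family. The values of the family at $\infty$ are the
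increments of a continuous periodic function $E$, and we take the Poisson
integral of $dE$. This is visibly a Laplace eigenfunction, and it decays at
$\infty$. By the mean value theorem, its Riemann sums over Farey partitions
differ negligibly from sums in which no cusp is distinguished. This one estimate
gives both the invariance and the decay at the other cusps. Bijectivity is then
read off from Fourier coefficients. Besides calculus we use only elementary
properties of Farey fractions, the Fourier expansion of cusp forms, and two
tabulated Bessel integrals. Section~\ref{sec_other} restates the result for
other choices of coordinates.

The proof in \cite{Pohl} reduces the theorem to the description of Maass cusp
forms by parabolic cohomology in the memoir of Bruggeman, Lewis and Zagier
\cite{BLZ}. That description holds for all cofinite groups and rests on a theory
of boundary germs of eigenfunctions; see \cite{BCMP} for its extension to rank
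one. For subgroups of the modular group, Deitmar and Hilgert \cite{DH},
following \cite{Bruggeman,LZ}, obtain a correspondence by means of
hyperfunctions, Mellin transforms of $L$-series and holomorphic continuation.
None of these results is used here, but several of our ideas have earlier
sources. The integral that takes a cusp form to its period function is that of
\cite[Chapter~II]{LZ}, where period functions are also related to boundary
distributions. Manin \cite{Manin} interpreted the three-term equation as
additivity on Farey intervals. Otal \cite{Otal} showed that boundary
distributions of bounded eigenfunctions are derivatives of H\"older functions.
Our Lemma~\ref{primitive} is a continuity statement of the kind that Bettin and
Drappeau \cite{BD} prove for quantum modular forms. In \cite{BLZ} a form is
recovered by lifting a cocycle to boundary germs and evaluating it on a large
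cycle, and our formula~\eqref{fareysum} is an elementary counterpart of this.
For Mayer's operator, Baumgartner \cite{Baumgartner} deduces analyticity of
eigenfunctions from H\"older regularity by spectral methods. To our knowledge,
the new step is Proposition~\ref{sums}, together with its use in place of the
machinery above.

\section{Farey arcs, transfer operators and period functions}\label{sec_def}

Throughout, $s\in\C$ satisfies $\sigma:=\Rea s>0$. We write $z=x+iy$ and
$\Delta=-y^2(\partial_x^2+\partial_y^2)$, we put $G=\PSL(2,\Z)$, and $\Lambda$
denotes a subgroup of finite index in $G$. For a lattice $\Gamma$, the space of
Maass cusp forms with eigenvalue $s(1-s)$ is denoted by $\MCF_s(\Gamma)$.

By a function on a subset of $P^1(\R)$ we mean a function $\varphi$ on the
nonzero vectors $v\in\R^2$ lying over that subset such that
$\varphi(\lambda v)=|\lambda|^{-2s}\varphi(v)$ for $\lambda\in\R^\times$. We
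abbreviate $\varphi(t)=\varphi(t,1)$ and $\varphi(\infty)=\varphi(1,0)$. The
group $\PSL(2,\R)$ acts by $\tau_s(g)\varphi=\varphi\circ g^{-1}$, so that
\[
 \big(\tau_s(g^{-1})\varphi\big)(t)=g'(t)^s\varphi(g.t).
\]
Regularity always refers to $\varphi$ as a function of $v$. Thus $\varphi$ is
smooth at $\infty$ if and only if $\tau_s(g)\varphi$ is smooth at $g.\infty$,
which is the convention of \cite{Pohl}.

\subsection{Farey arcs}
Let $[a,b]$ denote the closed arc of $P^1(\R)$ that runs from $a$ to $b$ in the
direction of increasing real numbers, and put $[a,b]^c=[b,a]$. A
\emph{Farey arc} is an arc $J=g.[\infty,0]$ with $g\in G$. The element $g$ is
determined by $J$. The point $g.(-1)$ \emph{splits} $J$ into two Farey arcs $J'$
and $J''$.

Write $a\in P^1(\Q)$ in lowest terms as $m_a/q_a$ with $q_a\ge0$, where
$\infty=1/0$. The Farey arcs contained in $\R$ are the \emph{Farey intervals},
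that is, the rational intervals $[a,b]$ with $b-a=1/(q_aq_b)$. The other Farey
arcs are their complements and the arcs $[\infty,n]$, $[n,\infty]$ with
$n\in\Z$. We use the following classical facts (see
\cite[Section~4.5]{GKP}).
\begin{itemize}
\item A Farey interval $[a,b]$ splits at its mediant, which has denominator
$q_a+q_b$. Repeated splitting produces every rational number in $(a,b)$ exactly
once. Every Farey interval arises in this way from some $[n,n+1]$.
\item Consecutive fractions of denominator at most $N$ bound a Farey interval
$[a,b]$ with $q_a+q_b>N$.
\end{itemize}

A \emph{Farey family} for $\Lambda$ is a family $f=(f_J)$ of functions
$f_J\in C^1(J^c)$, indexed by the Farey arcs, such that for every $J$
\begin{enumerate}
\item[(F1)] $f_{g.J}=\tau_s(g)f_J$ for all $g\in\Lambda$,
\item[(F2)] $f_J=f_{J'}+f_{J''}$ on $J^c$.
\end{enumerate}
Let $\FF_s(\Lambda)$ be the space of these families. We call $f$ \emph{regular}
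if, for every $J$, the function $f_J$ is real-analytic in the interior of $J^c$,
and $f_J$ and $-f_{J^c}$ are restrictions of one smooth function on $P^1(\R)$.

\subsection{The transfer operator and its period functions}
We recall the definitions of \cite[Section~2]{Pohl}. For $1\le k\le p-1$ let
$k'\in\{1,\dots,p-1\}$ satisfy $kk'\equiv-1\bmod p$, and put
\[
 T=\bmat1101,\qquad h_k=\bmat{k'}{-\frac{kk'+1}p}{p}{-k}=h_{k'}^{-1}.
\]
Let $I_k=(k/p,\infty)$ for $0\le k\le p-1$ and $I_p=(-\infty,0)$. The transfer
operator acts on vectors $(f_0,\dots,f_p)$ of functions $f_j$ on $I_j$ by
\begin{align*}
 (\mathcal L_sf)_0&=\tau_s(T^{-1})f_{p-1}+\tau_s(T^{-1}h_1)f_0,\\
 (\mathcal L_sf)_p&=\tau_s(h_{p-1}T)f_p+\tau_s(h_{p-1})f_{p-1},\\
 (\mathcal L_sf)_1&=f_0+\tau_s(h_{p-1}T)f_p,\\
 (\mathcal L_sf)_{k+1}&=f_k+\tau_s(h_{k'})f_{k'-1}\qquad(1\le k\le p-2).
\end{align*}
The space $\FE_s^{\omega,\dec}(\Gamma_p)$ of \emph{period functions} is defined
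by four conditions:
\begin{enumerate}
\item[(PF1)] each $f_j$ is real-analytic on $I_j$;
\item[(PF2)] $\mathcal L_sf=f$;
\item[(PF3)] for $1\le k\le p-1$, the function $\varphi_k$ that equals $f_k$ on
$(k/p,\infty)$ and $-\tau_s(h_{k'})f_{k'}$ on $(-\infty,k/p)$ has a smooth
extension to $\R$;
\item[(PF4)] the function that equals $-f_0$ on $I_0$ and $f_p$ on $I_p$ has a
smooth extension to $P^1(\R)$.
\end{enumerate}
Let $\FE_s^1(\Gamma_p)$ be the space of solutions of (PF2) for which each $f_j$
has a $C^1$ extension to the closure of $I_j$ in $P^1(\R)$.

The map $t\mapsto pt$ conjugates $\Gamma_p$ to
$\Lambda_p=\left\{\textbmat abcd\in G\ \middle|\ b\equiv0\bmod p\right\}$. Put
$J_k=[\infty,k]$ for $0\le k\le p-1$ and $J_p=[0,\infty]$.

\begin{lemma}\label{dictionary}
The formula $f_j(t)=f_{J_j}(pt)$ defines an isomorphism
$\FF_s(\Lambda_p)\to\FE_s^1(\Gamma_p)$. The regular families correspond exactly
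to the period functions.
\end{lemma}

\begin{proof}
We conjugate by $t\mapsto pt$, which is compatible with $\tau_s$, and keep the
names of all objects. Then $I_j$ is the interior of $J_j^c$, and
\[
 T.t=t+p,\qquad h_k.t=k'-\frac1{t-k}.
\]
The cosets $\Lambda_pg$ in $G$ are classified by the first row of $g$, viewed in
$P^1(\Z/p\Z)$. They are therefore represented by $\textbmat1k01$,
$0\le k\le p-1$, and $\textbmat0{-1}10$. Hence every Farey arc is $g.J_j$ for a
unique pair $(g,j)$ with $g\in\Lambda_p$. So a vector $(f_j)$ extends uniquely
to a family with (F1), and (F2) and regularity have to be tested only on
$J_0,\dots,J_p$. These arcs split as
\begin{alignat*}{2}
 J_0&=[\infty,-1]\cup[-1,0]&&=T^{-1}.J_{p-1}\cup T^{-1}h_1.J_0,\\
 J_p&=[0,1]\cup[1,\infty]&&=h_{p-1}T.J_p\cup h_{p-1}.J_{p-1},\\
 J_1&=[\infty,0]\cup[0,1]&&=J_0\cup h_{p-1}T.J_p,\\
 J_{k+1}&=[\infty,k]\cup[k,k+1]&&=J_k\cup h_{k'}.J_{k'-1}.
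\end{alignat*}
Thus (F2) is (PF2), extended to the endpoints by continuity. This proves the
first assertion.

For $1\le k\le p-1$ we have $J_k^c=h_{k'}.J_{k'}$, and $J_0^c=J_p$. So
regularity amounts to (PF1), (PF3), (PF4) and the smoothness of each $\varphi_k$
at $\infty$. The last condition follows from (PF3), because
$\tau_s(h_k)\varphi_k=-\varphi_{k'}$ and $h_k.\infty\in\R$. In particular every
period function lies in $\FE_s^1(\Gamma_p)$.
\end{proof}

We can now state the main theorem precisely.

\begin{thm}\label{coarse}
For $0<\Rea s<1$ we have
$\FE_s^1(\Gamma_p)=\FE_s^{\omega,\dec}(\Gamma_p)\cong\MCF_s(\Gamma_p)$.
\end{thm}

\section{Farey families and Maass cusp forms}\label{sec_proof}

Section~\ref{sec_forward} attaches a regular Farey family to each cusp form.
Section~\ref{sec_inverse} constructs the inverse map.

\subsection{Period integrals of Maass cusp forms}\label{sec_forward}
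Fix an integer $w\ge1$ such that $\textbmat1w01$ lies in each of the finitely
many $G$-conjugates of $\Lambda$. For a $w$-periodic function $F$ and
$\xi\in\frac{2\pi}w\Z$ let
$\widehat F(\xi)=\frac1w\int_0^wF(x)e^{-i\xi x}\,dx$. For $\xi\neq0$ put
$W_\xi(y)=\sqrt y\,K_{s-1/2}(|\xi|y)$.

We use the Fourier expansion \cite[Theorem~3.1]{Iwaniec} in the following form.
A $\Lambda$-invariant solution of $\Delta u=s(1-s)u$ is a cusp form if and only
if, for every $g\in G$, the function $u\circ g$ is bounded for $y\ge1$ and its
zeroth Fourier coefficient vanishes. In this case
$\widehat u(\xi,y)=a_\xi W_\xi(y)$ for $\xi\ne0$, with constants $a_\xi$, and
each $u\circ g$ decays exponentially as $y\to\infty$, uniformly in $x$ and
together with its first derivatives. In particular the invariant function
$y|\nabla u|$ is bounded on $\h$. We also need the integrals
\cite[10.32.11, 10.43.19]{DLMF}
\begin{align}
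 \int_{-\infty}^\infty\Big(\frac y{x^2+y^2}\Big)^se^{-i\xi x}\,dx
 &=\frac{2\sqrt\pi}{\Gamma(s)}\Big(\frac{|\xi|}2\Big)^{s-\frac12}W_\xi(y),
 \label{bessel1}\\
 \int_0^\infty y^sW_\xi(y)\,dy
 &=2^{s-\frac12}\,\Gamma(s+\tfrac12)\,|\xi|^{-s-\frac32},
 \label{bessel2}
\end{align}
valid for $\xi\neq0$ and $\sigma>0$, the first as an improper integral.

The Poisson kernel is $R(v,z)=y/|v_1-v_2z|^2$. Thus $R(t,z)=y/|t-z|^2$ and
$R(\infty,z)=y$. Since $R(gv,g.z)=R(v,z)$ for $g\in\mathrm{SL}(2,\R)$, each
$R(v,\cdot)^s$ has Laplace eigenvalue $s(1-s)$. Green's form
\[
 \omega(u,r)=(ru_x-ur_x)\,dy-(ru_y-ur_y)\,dx
\]
satisfies $g^*\omega(u,r)=\omega(u\circ g,r\circ g)$, and it is closed when $u$
and $r$ have the same eigenvalue. For $u\in\MCF_s(\Lambda)$ and distinct
$a,b\in P^1(\Q)$ we integrate along the geodesic from $a$ to $b$ and set
\[
 \varphi_{a,b}(v)=\int_a^b\omega\big(u,R(v,\cdot)^s\big),\qquad
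 f^u_{[a,b]}=\varphi_{a,b}\big|_{[a,b]^c}.
\]

\begin{prop}\label{forward}
We have $\varphi_{a,b}=\varphi_{a,c}+\varphi_{c,b}$ for distinct
$a,b,c\in P^1(\Q)$, and $f^u$ is a regular Farey family for $\Lambda$.
\end{prop}

\begin{proof}
To examine an endpoint of the geodesic, write it as $g.\infty$ with $g\in G$ and
pull back by $g$. For bounded $x$ and $y\to\infty$, the function $u\circ g$ and
its first derivatives decay exponentially. All derivatives of $R(v,z)^s$ in $v$
and $z$ grow at most polynomially, locally uniformly in $v\neq0$. Hence the
integral converges, and $\varphi_{a,b}$ is smooth on $P^1(\R)$. By the same
bounds, Stokes' theorem on an ideal triangle truncated by shrinking horocycles
gives the additivity, and so (F2). The transformation rules for $R$ and $\omega$
give (F1), and clearly $\varphi_{b,a}=-\varphi_{a,b}$.

It remains to prove analyticity. If $[a,b]=g.[\infty,0]$ and
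$\tilde u=u\circ g$, then
\[
 \big(\tau_s(g^{-1})\varphi_{a,b}\big)(t)=\int_0^\infty
 \Big(\frac{2st\,\tilde u(iy)}{t^2+y^2}-\tilde u_x(iy)\Big)
 \frac{y^s}{(t^2+y^2)^s}\,dy.
\]
For $\Rea t>0$, the number $t^2+y^2=(t+iy)(t-iy)$ lies off the negative real
axis and has modulus at least $(\Rea t)^2$. Since $\tilde u(iy)$ and
$\tilde u_x(iy)$ decay rapidly at both ends, the integral is holomorphic for
$\Rea t>0$.
\end{proof}

\subsection{Poisson integrals of Farey families}\label{sec_inverse}
Let $f\in\FF_s(\Lambda)$. For $a\in P^1(\Q)$ and $v\in\C^2$ put
$\ell_a(v)=|q_av_1-m_av_2|$, and write $\ell_a(z)=\ell_a(z,1)$. This is the
modulus of a determinant, so $\ell_{g.a}(gv)=\ell_a(v)$ for $g\in G$. If
$J=[a,b]$ is a Farey arc, then $(\ell_a,\ell_b)$ are linear coordinates on
either of the two cones over $J^c$, and they map it onto the quadrant
$[0,\infty)^2\setminus\{0\}$. (For $J=[\infty,0]$ they are $|v_2|$ and $|v_1|$.)
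We define $\Psi_J$ on this quadrant by
\[
 f_J(v)=\Psi_J\big(\ell_a(v),\ell_b(v)\big).
\]
Each $\Psi_J$ is $C^1$ and homogeneous of degree $-2s$. By (F1) it depends only
on the $\Lambda$-orbit of $J$. There are finitely many orbits, so for some $C$
and all $J$
\begin{equation}\label{bounds}
 |\Psi_J(\alpha,\beta)|+(\alpha+\beta)\,|\partial_\beta\Psi_J(\alpha,\beta)|
 \le C(\alpha+\beta)^{-2\sigma}.
\end{equation}
For $h\in G$ we define the translate $hf\in\FF_s(h\Lambda h^{-1})$ by
$(hf)_{h.J}=\tau_s(h)f_J$. Its coordinate function on the arc $h.J$ is $\Psi_J$,
and $hf=f$ if $h\in\Lambda$.

\begin{lemma}\label{primitive}
There is a unique continuous function $E=E_f$ on $\R$ such that
$E(n)=f_{[\infty,n]}(\infty)$ for $n\in\Z$ and
\begin{equation}\label{increment}
 E(b)-E(a)=f_J(\infty)=\Psi_J(q_a,q_b)
\end{equation}
for every Farey interval $J=[a,b]$. It is $w$-periodic, and hence bounded.
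\end{lemma}

\begin{proof}
By (F2) for $[\infty,n+1]$, the prescribed values at the integers satisfy
\eqref{increment} for $[n,n+1]$. If \eqref{increment} holds for $J$, then by
(F2) exactly one value of $E$ at the mediant makes it hold for both $J'$ and
$J''$. This determines $E$ on $\Q$. By (F1), translation by $w$ preserves the
prescribed data, so $E$ is $w$-periodic.

Let $J=[a,b]$ be a Farey interval and let $x\in(a,b)$ be rational. Then $x$ is
the mediant of a Farey interval contained in $J$. Hence $q_x\ge q_a+q_b$, and
one endpoint $x'$ of that interval has $q_{x'}\le q_x/2$. Since $x$ and $x'$
bound a Farey interval, \eqref{bounds} and \eqref{increment} give
$|E(x)-E(x')|\le Cq_x^{-2\sigma}$. Repeat this step until $a$ or $b$ is reached.
The denominators of the interior points visited are at least $q_a+q_b$, and they
drop by a factor of at least $2$ at each step. So $E$ changes in total by at
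most
\[
 C\sum_{j\ge0}\big(2^j(q_a+q_b)\big)^{-2\sigma}.
\]
As also $|E(b)-E(a)|\le C(q_a+q_b)^{-2\sigma}$, the oscillation of $E$ on
$J\cap\Q$ is $O((q_a+q_b)^{-2\sigma})$. Apply this to the intervals between
consecutive fractions of denominator at most $N$, which have length at least
$N^{-2}$. We find that $E$ differs by $O(N^{-2\sigma})$ at any two rationals
within distance $N^{-2}$. So $E$ is uniformly continuous on $\Q$ and extends
to $\R$.
\end{proof}

The Poisson integral of $dE_f$ is the absolutely convergent integral
\begin{equation}\label{poisson}
 U_f(z)=-\int_\R E_f(t)\,\partial_t\big(R(t,z)^s\big)\,dt.
\end{equation}

\begin{thm}\label{fine}
The map $\MCF_s(\Lambda)\to\FF_s(\Lambda)$, $u\mapsto f^u$, is a linear
isomorphism with inverse $f\mapsto\kappa^{-1}U_f$, where
\[
 \kappa=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s)}\neq0.
\]
In particular, every Farey family is regular.
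\end{thm}

The map $u\mapsto u(p\,\cdot)$ identifies $\MCF_s(\Lambda_p)$ with
$\MCF_s(\Gamma_p)$. So Theorem~\ref{coarse} follows from Theorem~\ref{fine} and
Lemma~\ref{dictionary}. We prove Theorem~\ref{fine} in three propositions.

A \emph{Farey partition} is a finite set of Farey arcs that cover $P^1(\R)$ and
have disjoint interiors. A sequence of Farey partitions is \emph{fine} if the
largest diameter of an arc, measured on the circle $P^1(\R)$, tends to $0$. For
an example, cut $P^1(\R)$ at $\infty$ and at the fractions in $[-N,N]$ of
denominator at most $N$. Every element of $G$ maps fine sequences to fine
sequences.

\begin{prop}\label{sums}
For every fine sequence $(\mathcal P_N)$ and every $z\in\h$,
\begin{equation}\label{fareysum}
 U_f(z)=\lim_{N\to\infty}\ \sum_{J=[a,b]\in\mathcal P_N}
 y^s\,\Psi_J\big(\ell_a(z),\ell_b(z)\big).
\end{equation}
Consequently $U_{hf}(h.z)=U_f(z)$ for all $h\in G$.
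\end{prop}

\begin{proof}
Fix $z$. Implied constants may depend on $z$, $s$ and $f$. A Farey arc with
$\infty$ in its interior contains $[\infty,0]$ or $[0,\infty]$. So for large $N$
the partition $\mathcal P_N$ consists of two arcs $[\infty,x_0]$ and
$[x_n,\infty]$ and of Farey intervals $[x_{j-1},x_j]$, $1\le j\le n$. As
$N\to\infty$, we have $x_0\to-\infty$ and $x_n\to+\infty$, and the length of the
interval containing a given real number tends to $0$. By \eqref{bounds}, the two
unbounded arcs contribute $O(|z-x_0|^{-2\sigma}+|z-x_n|^{-2\sigma})$, which
tends to $0$.

Let $J=[a,b]$ be a Farey interval and put $\rho=|z-b|/|z-a|$. By homogeneity,
\[
 y^s\Psi_J\big(\ell_a(z),\ell_b(z)\big)=R(a,z)^s\,\Psi_J(q_a,\rho q_b).
\]
Since $b-a\le1$, we have $|z-t|\asymp|z-a|$ for $t\in J$, and in particular
$\rho\asymp1$. Moreover $|\rho-1|\le(b-a)/|z-a|$ and
$(q_a+q_b)^2\ge q_aq_b=1/(b-a)$. The mean value theorem and \eqref{bounds} give
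\[
 |\Psi_J(q_a,\rho q_b)-\Psi_J(q_a,q_b)|\ll(q_a+q_b)^{-2\sigma}|\rho-1|
 \le\frac{(b-a)^{1+\sigma}}{|z-a|}.
\]
With \eqref{increment} this yields
\[
 y^s\Psi_J\big(\ell_a(z),\ell_b(z)\big)=R(a,z)^s\big(E(b)-E(a)\big)
 +O\bigg(\int_a^b\frac{(b-a)^\sigma}{|z-t|^{1+2\sigma}}\,dt\bigg).
\]
The function $|z-t|^{-1-2\sigma}$ is integrable on $\R$, so the sum of the error
terms tends to $0$ by dominated convergence. By partial summation, the main
terms add up to
\[
 R(x_n,z)^sE(x_n)-R(x_0,z)^sE(x_0)
 -\sum_{j=1}^n\int_{x_{j-1}}^{x_j}E(x_j)\,\partial_t\big(R(t,z)^s\big)\,dt.
\]
Since $E$ is bounded and continuous, this tends to $U_f(z)$, again by dominated
convergence. This proves \eqref{fareysum}.

For $h\in G$ we have $\Ima(h.z)=|h'(z)|\,y$ and
$\ell_{h.a}(h.z)=|h'(z)|^{1/2}\ell_a(z)$. By homogeneity, the sum in
\eqref{fareysum} for $(hf,\,h.\mathcal P_N,\,h.z)$ agrees term by term with the
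sum for $(f,\,\mathcal P_N,\,z)$. The last assertion follows.
\end{proof}

\begin{prop}\label{injective}
The map $f\mapsto U_f$ is a linear injection of $\FF_s(\Lambda)$ into
$\MCF_s(\Lambda)$.
\end{prop}

\begin{proof}
All $z$-derivatives of the kernel in \eqref{poisson} are
$O((1+|t|)^{-1-2\sigma})$, locally uniformly in $z$. We may therefore
differentiate under the integral sign, and $\Delta U_f=s(1-s)U_f$. By
Proposition~\ref{sums}, $U_f$ is $\Lambda$-invariant.

For fixed $y$, the function $U_f$ is the convolution of $E_f$ with
$k_y(x)=\partial_x\big(y^s(x^2+y^2)^{-s}\big)$. This kernel has integral $0$ and
$L^1$-norm $O(y^{-\sigma})$. Hence $U_f=O(y^{-\sigma})$ and
$\widehat U_f(0,y)=0$. The same holds for $U_f\circ g=U_{g^{-1}f}$ for every
$g\in G$, so $U_f$ is a cusp form. For $\xi\neq0$, integration by parts and
\eqref{bessel1} give
\begin{equation}\label{fourier}
 \widehat U_f(\xi,y)=i\xi\,\widehat E_f(\xi)\,\frac{2\sqrt\pi}{\Gamma(s)}
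 \Big(\frac{|\xi|}2\Big)^{s-\frac12}W_\xi(y).
\end{equation}

Suppose that $U_f=0$. Then $U_{hf}=0$ for all $h\in G$, and by \eqref{fourier}
each of the continuous functions $E_{hf}$ is constant. Let $J$ be a Farey arc
and let $q,q'$ be coprime positive integers. Choose a Farey interval $[a,b]$
with $(q_a,q_b)=(q,q')$, and $h\in G$ with $h.J=[a,b]$. By \eqref{increment},
\[
 \Psi_J(q,q')=E_{hf}(b)-E_{hf}(a)=0.
\]
Homogeneity and continuity now force $\Psi_J=0$. Hence $f=0$.
\end{proof}

\begin{prop}\label{composite}
If $u\in\MCF_s(\Lambda)$ and $f=f^u$, then $U_f=\kappa u$.
\end{prop}

\begin{proof}
The integral $-\int_0^\infty u_x(x+iy)\,y^s\,dy$ converges absolutely and
uniformly in $x$, because $u_x=O(1/y)$ and $u_x$ decays exponentially as
$y\to\infty$. It is therefore continuous in $x$. For rational $x$ it equals
$\varphi_{\infty,x}(\infty)$. By the additivity in Proposition~\ref{forward}, it
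has the properties that characterize $E_f$ in Lemma~\ref{primitive}. So it is
$E_f(x)$, and Fubini's theorem and \eqref{bessel2} give
\[
 \widehat E_f(\xi)=-i\xi\,a_\xi\,2^{s-\frac12}\,\Gamma(s+\tfrac12)\,
 |\xi|^{-s-\frac32}\qquad(\xi\ne0).
\]
Inserting this into \eqref{fourier}, we obtain
$\widehat U_f(\xi,y)=\kappa\,a_\xi W_\xi(y)=\kappa\,\widehat u(\xi,y)$. The
zeroth coefficients of both functions vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fine}]
The linear map $f\mapsto\kappa^{-1}U_f$ is injective by
Proposition~\ref{injective}. By Proposition~\ref{composite} it has the right
inverse $u\mapsto f^u$. So the two maps are mutually inverse. Every Farey family
is thus of the form $f^u$, and is regular by Proposition~\ref{forward}.
\end{proof}

\begin{remark}
The form used in \cite{Pohl} is
$[u,r]=\frac12d(ur)+\frac i2\omega(u,r)$. Its exact part integrates to $0$
between cusps. Hence our isomorphism for $\Gamma_p$ is the one of \cite{Pohl},
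up to a nonzero constant factor.
\end{remark}

\section{Other sets of representatives}\label{sec_other}

A Farey family is determined by its members on any set of representatives for
the $\Lambda$-orbits of Farey arcs, and (F2) is then a finite system of
functional equations. All such choices give isomorphic solution spaces. For
instance, in the notation of the proof of Lemma~\ref{dictionary}, the
isomorphism for $p=3$ in \cite[Section~4]{Pohl} replaces $J_1$ and $J_2$ by
$h_2.J_2$ and $T^{-1}h_1.J_1$.

One can also transport all members of the family to the same arc. The function
$\psi_g=\tau_s(g^{-1})f_{g.[\infty,0]}$ on $[0,\infty]$ depends only on the coset
$\Lambda g$, and $\psi_g(t)=\Psi_{g.[\infty,0]}(1,t)$. With $A=\textbmat1101$ and
$B=\textbmat1011$ we have $[\infty,-1]=A^{-1}.[\infty,0]$ and
$[-1,0]=B^{-1}.[\infty,0]$. So (F2) becomes
\begin{equation}\label{lewis}
 \psi_g(t)=\psi_{gA^{-1}}(t+1)+(t+1)^{-2s}\,\psi_{gB^{-1}}\Big(\frac t{t+1}\Big),
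\end{equation}
a vector-valued Lewis equation of the type studied in \cite{CM,DH}. For
$\Lambda=\Lambda_p$ and $S=\textbmat0{-1}10$, the passage from Pohl's period
functions to solutions of \eqref{lewis} is
\[
 \psi_{A^k}(t)=f_k\Big(\frac{t+k}p\Big)\quad(0\le k\le p-1),\qquad
 \psi_S(t)=t^{-2s}f_p\Big(-\frac1{pt}\Big).
\]
In these coordinates, Theorem~\ref{fine} and Proposition~\ref{sums} read as
follows.

\begin{prop}
The space $\MCF_s(\Lambda)$ is isomorphic to the space of solutions
$(\psi_g)_{g\in\Lambda\backslash G}$ of \eqref{lewis} for which all $\psi_g(t)$
and $t^{-2s}\psi_g(1/t)$ are $C^1$ on $[0,\infty)$. The cusp form belonging to
such a solution is
\[
 u(z)=\frac1\kappa\,\lim_{N\to\infty}\ \sum_{g.[\infty,0]\in\mathcal P_N}
 \big(\Ima g^{-1}.z\big)^s\,\psi_g\big(|g^{-1}.z|\big)
\]
for any fine sequence $(\mathcal P_N)$ of Farey partitions.
\end{prop}

\end{document}
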